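\documentclass[aps, floatfix, 12pt]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Model-Independent Dependence of the Finite-Volume Pion Mass on Quark Boundary Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive an asymptotic formula for the dependence of the finite-volume pion mass on the quark boundary conditions in QCD. Like L\"uscher's formula, it holds to all orders in a general local theory of hadrons. The effect is fixed by the pion-nucleon coupling and the forward pion-nucleon amplitude, and its corrections, including those from any number of winding pions, are exponentially smaller than the effect itself. In large volumes the pion is lighter for periodic than for anti-periodic quarks, and the difference decays at the rate $(M_N^2-m_\pi^2/4)^{1/2}$. Unitarity bounds the leading term from both sides in terms of three measured constants. For regular solutions of the renormalization group flow of the quark-meson model, we prove the same ordering in every volume.
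\end{abstract}

\maketitle

\section{Introduction}

A hadron mass computed in lattice QCD depends on the size $L$ of the box and on the boundary conditions imposed on the quarks. The dependence on $L$ is well understood. L\"uscher's formula expresses the leading shift of the pion mass through the forward $\pi\pi$ amplitude \cite{Luscher}, and chiral perturbation theory (chPT) supplies the corrections \cite{GL,CDH,CH}.

Much less is known about the choice between periodic and anti-periodic quarks. The pion field is periodic in both cases. The chPT results for twisted boundary conditions \cite{SV,BR,CV} involve only differences between the twists of different flavors, so they do not distinguish the two. Simulations in small boxes nevertheless found a clear difference \cite{Aoki}.

Braun, Klein and Pirner \cite{BKP} studied this question by solving a truncated renormalization group (RG) flow of the quark-meson model numerically. They found a lighter pion for periodic quarks, in some volumes even lighter than in infinite volume. They noted that their approach gives no model-independent formula, and they raised the possibility that the low-energy constants of chPT change for periodic quarks. The later work known to us also relies on models, with quarks \cite{Klein,Wang,Kovacs} or with nucleons in a mean field \cite{Ishikawa}.

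In this paper we derive the model-independent formula, eqs.~\eqref{eq:main} and \eqref{eq:Delta} below. With $m$ and $M$ the pion and nucleon masses and $g$ their coupling, it implies
\begin{equation}
m_{\rm ap}(L)-m_{\rm p}(L)\simeq\frac{3g^2}{\pi L}\,e^{-L\sqrt{M^2-m^2/4}}
\qquad (L\to\infty)
\label{eq:headline}
\end{equation}
for the pion masses with anti-periodic (ap) and periodic (p) quarks.

One expects a phase common to all quarks to be felt only by baryons which wind around the box. The difficulty is that their contribution is far smaller than the error term of the known mass shift formulas. This is explicit in the two-species formulas of Koma and Koma \cite{Koma}, where the winding of the heavier particle lies below the error as soon as the mass ratio is less than $0.765$. We therefore isolate the graphs with net baryon winding and prove a separate error estimate for them. The description of windings by integer gauge fields on graphs, and the use of imaginary momentum flows, are due to L\"uscher \cite{Luscher}. A related analysis of windings which carry flavor was made for C$^\star$ boundary conditions in ref.~\cite{Lucini}.

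Our formula has the same status as L\"uscher's. It is derived order by order in a hadronic theory with arbitrary couplings, and its application to QCD assumes that such a theory describes QCD at long distances.

Section~\ref{sec:setup} defines the framework and bounds the individual graphs. In section~\ref{sec:calc} we identify and sum the dominant ones. Section~\ref{sec:results} contains the formula, its sign and size, and the result for the quark-meson model. We compare with earlier work and conclude in section~\ref{sec:concl}.

\section{Winding expansion for the pion self-energy}
\label{sec:setup}

We assume exact isospin symmetry and, unless stated otherwise, an infinite time extent. All quark flavors obey
\begin{equation}
q(x+L\vec e_j)=e^{i\theta_j}q(x),\qquad j=1,2,3 .
\end{equation}
Periodic quarks have $\theta_j=0$ and anti-periodic quarks have $\theta_j=\pi$. A hadron of baryon number $B$ acquires the phase $e^{3iB\theta_j}$. That only $3\theta_j$ matters is also an exact consequence of the center symmetry of the gauge action \cite{RW}.

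The hadrons are described by a local Euclidean-invariant Lagrangian which conserves parity, isospin and baryon number. The vertices are otherwise arbitrary polynomials in the momenta. The fields are the pion, the nucleon with $M>m$, and any number of \emph{heavy} fields of two kinds:
\begin{itemize}
\item mesons of mass at least $\sqrt7\,m/2$;
\item fields with $B\neq0$ and mass at least $M_*$, where $M_*^2>M^2+m^2$.
\end{itemize}
This allows for strange hadrons, for nuclei, and for a $\Delta$ which is stable at large quark masses. The pion and nucleon propagators are renormalized on shell with unit residue. Each propagator is regularized by a high power of $1/(k^2+\Lambda^2)$, with $\Lambda$ far above all masses, so that all integrals converge absolutely.

We define
\begin{equation}
c=\frac{\sqrt3}{2}m,\qquad
\kappa=\sqrt{M^2-\frac{m^2}{4}},\qquad
s_*=\min\Big\{\kappa+c,\ \sqrt{M_*^2-m^2}\Big\},
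\end{equation}
and the exponent of our error term,
\begin{equation}
\lambda=\min\Big\{\max_{0\le b\le c}\big(b+\sqrt{\kappa^2-b^2}\big),\ \sqrt{M_*^2-\tfrac54m^2}\Big\}.
\label{eq:lambda}
\end{equation}
From $(b+\sqrt{\kappa^2-b^2})^2=\kappa^2+2b\sqrt{\kappa^2-b^2}\le\min\{2\kappa^2,\kappa^2+2c\kappa\}$ we obtain
\begin{equation}
c<\kappa<\lambda\le\sqrt2\,\kappa,\qquad \lambda^2+\frac{m^2}{4}\le s_*^2 .
\label{eq:order}
\end{equation}
If $M_*\ge M+m$ and $m\le2M/\sqrt7$, as in nature, then
\begin{equation}
\lambda=\sqrt{M^2-m^2}+\frac{\sqrt3}{2}m>M .
\end{equation}
The physical values are $\kappa=936$ MeV and $\lambda=1049$ MeV. We write $O^*(e^{-\mu L})$ for a quantity which, at each order in the couplings, is $O(e^{-\mu'L})$ for every $\mu'<\mu$, uniformly in $\vec\theta$.

The pion propagator is $[p^2+m^2+\Pi_L(p)]^{-1}$. By isospin symmetry it suffices to consider the neutral pion, and we set $p=(im,\vec0)$. A graph for $\Pi_L$ is connected, and its two external vertices cannot be separated by cutting one pion line. Its oriented lines $\ell$ have masses $M_\ell$, momenta $k_\ell$ and baryon numbers $B_\ell$.

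Poisson summation assigns a winding vector $\vec n_\ell\in\mathbb Z^3$ to each line. Two assignments are equivalent if they are related by
\begin{equation}
\vec n_\ell\to\vec n_\ell+\vec z(\ell_+)-\vec z(\ell_-),
\label{eq:gauge}
\end{equation}
where $\ell_\pm$ are the ends of $\ell$ and $\vec z$ is an integer function on the vertices. The value of the graph is a sum over equivalence classes,
\begin{equation}
\sum_{[n]}e^{-3i\vec\theta\cdot\vec w}\,J(n),\qquad
\vec w=\sum_\ell B_\ell\,\vec n_\ell .
\end{equation}
Here $J(n)$ is the infinite-volume Feynman integral with the extra factor $\exp(iL\sum_\ell\vec n_\ell\cdot\vec k_\ell)$. Only classes with baryon winding $\vec w\ne0$ depend on the boundary conditions.

To bound $J(n)$, we give each line a temporal capacity $h_\ell$ and a spatial capacity $c_\ell=(M_\ell^2-h_\ell^2)^{1/2}$:
\begin{equation}
\begin{array}{c|cccc}
 &\ \text{pion}\ &\ \text{nucleon}\ &\ \text{heavy meson}\ &\ \text{heavy baryon}\\ \hline
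h_\ell & m/2 & m/2 & m & m\\
c_\ell & c & \kappa & \ge c & \ge\sqrt{M_*^2-m^2}
\end{array}
\end{equation}
Since baryon number is conserved, cutting one baryon line cannot disconnect the graph. Every cut between the external vertices therefore has $\sum h_\ell\ge m$. By the max-flow min-cut theorem \cite{FF}, the imaginary external energy can be routed through the graph by a flow $f^0$ with $|f^0_\ell|\le h_\ell$.

Let $\vec f$ be a circulation, that is, a vector-valued flow conserved at every vertex, with $|\vec f_\ell|\le c_\ell$. For $0<\eta<1$ we move the loop contours to $\im k_\ell=(f^0_\ell,(1-\eta)\vec f_\ell)$. During this shift $\re(k_\ell^2+M_\ell^2)\ge(\re k_\ell)^2+\eta c^2$, so no singularity is met. Hence
\begin{equation}
|J(n)|\le C_\eta\,e^{-(1-\eta)L\epsilon(n)},\qquad
\epsilon(n)=\max_{\vec f}\sum_\ell\vec n_\ell\cdot\vec f_\ell ,
\label{eq:bound}
\end{equation}
with $C_\eta$ independent of $n$ and $L$. Because of the margin $\eta$, the bound holds in a complex neighborhood of $p_0=im$. It therefore holds for derivatives with respect to $p_0$ as well.

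A class is determined by its total windings $\vec u$ around a basis of simple cycles, and a circulation along one such cycle gives $\epsilon\ge c|\vec u|$. The number of classes with $\epsilon\le R$ thus grows polynomially in $R$. It follows that any set of classes with $\epsilon\ge\mu$ contributes $O^*(e^{-\mu L})$.

\section{Calculation}
\label{sec:calc}

\emph{Dominant windings.} We call a class \emph{simple} if it has a representative with $\vec n_\ell=\pm\vec e_j$ on one nucleon line and $\vec n_\ell=0$ on all other lines. We first show that
\begin{equation}
\vec w\ne0\ \Longrightarrow\ \epsilon\ge\kappa,\qquad\qquad
\vec w\ne0\ \text{and}\ \epsilon<\lambda\ \Longrightarrow\ [n]\ \text{is simple}.
\label{eq:class}
\end{equation}

The numbers $B_\ell$ form an integer circulation. This is a sum of unit circulations along simple cycles made of baryon lines. If $\vec w\ne0$, one of these cycles, $C$, has winding $\vec u\ne0$. All its lines have $c_\ell\ge\kappa$, so the circulation $\kappa\vec u/|\vec u|$ along $C$ is allowed and gives $\epsilon\ge\kappa|\vec u|$. This proves the first statement.

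Now let $\epsilon<\lambda$. By eq.~\eqref{eq:order} we have $|\vec u|=1$, say $\vec u=\vec e_1$. Suppose that some simple cycle $C'$ winds in a direction $j\ne1$. For $0\le b\le c$, send $\sqrt{\kappa^2-b^2}\,\vec e_1$ around $C$ and $\pm b\,\vec e_j$ around $C'$. The two vectors are orthogonal, so the sum is allowed even on lines shared by the cycles. With the appropriate sign it gives $\epsilon\ge\sqrt{\kappa^2-b^2}+b$. Maximizing over $b$ gives $\epsilon\ge\lambda$, a contradiction. Hence the second and third components of $\vec n_\ell$ can be removed by eq.~\eqref{eq:gauge}.

For the remaining component, linear programming duality gives
\begin{equation}
\epsilon=\min_{z\ \rm real}\ \sum_\ell c_\ell\,|n_\ell+z(\ell_+)-z(\ell_-)| .
\end{equation}
Replace a minimizer $z$ by $\lfloor z+\xi\rfloor$ and average over $\xi\in[0,1)$. The mean of each term is unchanged, because the absolute value is linear between neighboring integers. There is therefore an integer representative with $\sum_\ell c_\ell|n_\ell|=\epsilon<s_*$. It is non-zero on some line of $C$. This line must be a nucleon, since a heavy baryon would cost at least $s_*$. Any second unit of winding would raise the cost to at least $\kappa+c\ge s_*$. This proves eq.~\eqref{eq:class}.

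\emph{Summation of the simple classes.} The winding can be moved from one nucleon line to another by eq.~\eqref{eq:gauge} exactly when the two lines form a cut. The nucleon lines which can carry a given simple class thus form a ring. The subgraphs between them, which we call beads, are one-nucleon irreducible. Beads without external legs are self-energy insertions and sum to the full nucleon propagator $S$. The external pions end either on one bead $V$ or on two beads $\Gamma$. The ring is oriented and has a marked bead, so there is no further symmetry factor.

By rotation invariance, the simple classes contribute $2I\sum_j\cos3\theta_j$ to $\Pi_L$, where
\begin{equation}
I=\int\!\frac{d^4q}{(2\pi)^4}\,e^{iLq_1}
\Big\{-\tr[S(q)V(q)]+\tr[\Gamma S(q_+)\Gamma S(q_-)]\Big\},
\qquad q_\pm=q\pm\frac p2 .
\label{eq:I}
\end{equation}
The trace is over spin and isospin. The signs correspond to the terms $\bar N(S^{-1}+\Gamma\pi+\frac12V\pi^2)N$ in the infinite-volume effective action.

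\emph{Analyticity of the beads.} A cut between the two nucleon legs of a bead contains either a heavy baryon, or a nucleon and at least one more line. It therefore has $\sum h_\ell\ge m$ and $\sum c_\ell\ge s_*$.

A cut between the two pion legs of $V$, or between the pion leg of $\Gamma$ and a nucleon leg, also has $\sum h_\ell\ge m$. It cannot be a single nucleon line, by irreducibility. If it were a single pion line, both nucleon legs would lie on the same side, and that line would separate the external vertices of the whole graph.

We now apply the max-flow min-cut theorem separately to the directions $0$ and $1$. For $\Gamma$ we take a convex combination of the temporal flows from the pion leg to the two nucleon legs. It follows that the beads are analytic for real $q_\perp=(q_2,q_3)$ and
\begin{equation}
|\im q_1|<s_*,\qquad
\begin{cases}
q_0\ \text{real} & \text{in the first term of eq.~\eqref{eq:I}},\\
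|\im q_0|\le m/2 & \text{in the second term}.
\end{cases}
\label{eq:tube}
\end{equation}
In this domain the on-shell conditions give, order by order,
\begin{equation}
S(k)=\frac{M-i\gamma\cdot k}{k^2+M^2}+\text{analytic terms}.
\end{equation}

\emph{Separation of the double pole.} Let $P_\pm=q_\pm^2+M^2$. The second trace in eq.~\eqref{eq:I} equals $\mathcal N/(P_+P_-)$ with $\mathcal N$ analytic. Where $P_+=P_-=0$, all legs of $\Gamma$ are on shell and $\Gamma$ may be replaced by $ig\gamma_5\tau_3$. There
\begin{equation}
\mathcal N=-8g^2(q_+\cdot q_-+M^2)=-4g^2m^2 .
\end{equation}
We write $\mathcal N=-4g^2m^2+\bar{\mathcal N}$, so that $\bar{\mathcal N}$ vanishes at these points.

The constant term is integrated with a Feynman parameter. The Fourier transform of $(q^2+\mu^2)^{-2}$ at distance $L$ is $K_0(\mu L)/8\pi^2$, so this term contributes
\begin{equation}
I_1=-\frac{g^2m^2}{2\pi^2}\int_0^1dx\,K_0\Big(L\sqrt{M^2-x(1-x)m^2}\Big).
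\label{eq:I1}
\end{equation}
To keep both parts absolutely convergent, a Pauli--Villars subtraction with mass $\Lambda$ is understood in the constant term. It has no poles in the domain \eqref{eq:tube}, and its contribution to $I_1$ lies below our error.

\emph{The remaining integral.} Let $I_2=I-I_1$ and $E(q_0)=(M^2+q_0^2+q_\perp^2)^{1/2}$. The poles of the integrand in the upper half of the strip \eqref{eq:tube} are at $q_1=iE(q_0)$ and $q_1=iE(q_0\pm im/2)$. The identity $2(\re E)^2=|E^2|+\re E^2$ gives, for real $y$ and $|t|\le m/2$,
\begin{equation}
\kappa^2+y^2+q_\perp^2\le[\re E(y+it)]^2\le M^2+y^2+q_\perp^2 .
\label{eq:ReE}
\end{equation}

Fix $\rho$ with $\kappa<\rho<\lambda$, and let $\mathcal B$ be the ball $q_0^2+q_\perp^2\le\rho^2-\kappa^2$. Outside $\mathcal B$ there is no pole below $\im q_1=\rho$, so this region contributes $O^*(e^{-\rho L})$. Inside $\mathcal B$ all poles have $\im q_1\le(\rho^2+m^2/4)^{1/2}$, which is less than $s_*$ by eq.~\eqref{eq:order}. We move the $q_1$ contour to a height between these two numbers. Up to $O(e^{-\rho L})$, only the three residues remain.

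At the pole $P_+=0$ we have $P_-=-2imq_0$, and the $q_1$ integral gives
\begin{equation}
\frac{e^{-LE}}{2E}\,\frac{\bar{\mathcal N}}{-2imq_0},\qquad E=E(q_0+im/2).
\end{equation}
This is regular at $q_0=0$, because $\bar{\mathcal N}$ vanishes there. We can therefore move the $q_0$ contour to $q_0=y-im/2$ with $y$ real. By eq.~\eqref{eq:ReE}, the deformation stays in the domain \eqref{eq:tube}, and its end segments on the boundary of $\mathcal B$ contribute $O(e^{-\rho L})$. At the pole $P_-=0$ we move to $q_0=y+im/2$ in the same way.

In all three residues the on-shell nucleon now has momentum $k=(y,iE(y),q_\perp)$, and $(k\pm p)^2+M^2=-m^2\pm2imy$. Their sum is $e^{-LE(y)}/2E(y)$ times
\begin{equation}
-\tr\Big\{(M-i\gamma\cdot k)\big[V-\Gamma S(k+p)\Gamma-\Gamma S(k-p)\Gamma\big]\Big\}
-\frac{8g^2m^2}{m^2+4y^2}.
\label{eq:res}
\end{equation}
The square bracket is the complete amputated four-point function. The first term is thus the forward $\pi^0N$ amplitude, summed over the four nucleon states. In the standard notation \cite{Hoehler,RS} it equals $8MD^+(\nu)$. Here $D^+$ is the isoscalar forward amplitude, which is even in the pion laboratory energy $\nu$, and $\nu=imy/M$. The second term removes exactly the pseudovector Born term. Hence eq.~\eqref{eq:res} equals $8M\bar D^+(imy/M)$, with
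\begin{equation}
\bar D^+(\nu)=D^+(\nu)-\frac{g^2}{M}\,\frac{\nu_B^2}{\nu_B^2-\nu^2},\qquad \nu_B=\frac{m^2}{2M}.
\end{equation}

The physical amplitude $\bar D^+$ is regular and polynomially bounded for imaginary $\nu$. Extending the integral from $\mathcal B$ to all $(y,q_\perp)$ therefore changes it by $O(e^{-\rho L})$. We use
\begin{equation}
\int\!\frac{d^2q_\perp}{(2\pi)^2}\frac{e^{-LE(y)}}{2E(y)}=\frac{e^{-L\sqrt{M^2+y^2}}}{4\pi L}.
\end{equation}
Since $\rho<\lambda$ was arbitrary, we find
\begin{equation}
I_2=\frac{M}{\pi^2L}\int_{-\infty}^{\infty}dy\,e^{-L\sqrt{M^2+y^2}}\,\bar D^+\Big(\frac{imy}{M}\Big)+O^*(e^{-\lambda L}).
\label{eq:I2}
\end{equation}

\emph{From the self-energy to the mass.} The finite-volume mass $\omega$ solves $\omega^2=m^2+\Pi_L$, with $\Pi_L$ evaluated at $p=(i\omega,\vec0)$. The total mass shift is much larger than the term we want, so the non-linear terms of this equation must be checked. Lagrange inversion gives
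\begin{equation}
\omega^2-m^2=\sum_{r\ge1}\frac1{r!}\Big(\frac{d}{d\omega^2}\Big)^{r-1}\Pi_L^{\,r}\,\Big|_{\omega=m}.
\end{equation}
For $r\ge2$, each monomial has at least two factors which carry at most one derivative. Such factors vanish in infinite volume by the on-shell conditions, so they are $O^*(e^{-cL})$. By eq.~\eqref{eq:class}, the part with $\vec w\ne0$ of any factor is $O^*(e^{-\kappa L})$. All terms with $r\ge2$ which contain such a part are therefore $O^*(e^{-(\kappa+c)L})$. The same holds for the non-linear terms produced by taking the square root. Since $\kappa+c>\lambda$, the boundary conditions enter $\omega$ only through $(I_1+I_2)\,m^{-1}\sum_j\cos3\theta_j$, up to $O^*(e^{-\lambda L})$.

\section{Results}
\label{sec:results}

\emph{The mass formula.} Under the assumptions of section~\ref{sec:setup}, and to all orders in the couplings, we have shown that
\begin{equation}
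m_\pi(L,\vec\theta)=\bar m(L)+\Delta(L)\sum_{j=1}^3\cos3\theta_j+O^*(e^{-\lambda L}),
\label{eq:main}
\end{equation}
with
\begin{equation}
\begin{split}
\Delta(L)={}&-\frac{g^2m}{2\pi^2}\int_0^1dx\,K_0\Big(L\sqrt{M^2-x(1-x)m^2}\Big)\\
&+\frac{M}{\pi^2mL}\int_{-\infty}^\infty dy\,e^{-L\sqrt{M^2+y^2}}\,\bar D^+\Big(\frac{imy}{M}\Big).
\end{split}
\label{eq:Delta}
\end{equation}
Here $\bar m(L)$ is the pole mass computed from the classes with $\vec w=0$. It contains the usual pion effects and is independent of $\vec\theta$. In particular,
\begin{equation}
m_{\rm ap}(L)-m_{\rm p}(L)=-6\Delta(L)+O^*(e^{-\lambda L}).
\label{eq:diff}
\end{equation}
The term $\Delta$ cancels in the average of the two masses and for $\theta_j=\pi/2$. Similar cancellations are known for two-baryon systems \cite{Briceno}.

\emph{Sign and size.} We have $M^2-x(1-x)m^2=\kappa^2+m^2(x-\frac12)^2$. Extending the $x$ integral in eq.~\eqref{eq:Delta} to the real line changes it by $O^*(e^{-ML})$ and gives $\pi e^{-\kappa L}/(mL)$. Thus
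\begin{equation}
\Delta(L)=-\frac{g^2}{2\pi L}\,e^{-\kappa L}+O^*(e^{-ML}),
\end{equation}
which proves eq.~\eqref{eq:headline}. Whenever $g\ne0$, the exact decay rate is $\kappa$, and periodic quarks give the lighter pion in sufficiently large volumes.

This limiting form is accurate only for $L\gg8M/m^2$, so in practice the full expression \eqref{eq:Delta} is needed. It can be bounded for every $L$. If the nucleon is the only baryon below the $\pi N$ threshold, the forward dispersion relation reads \cite{Hoehler}
\begin{equation}
\bar D^+(iu)=d_{00}^+-\frac{2u^2}{\pi}\int_m^\infty\frac{d\nu}{\nu}\,
\frac{\sqrt{\nu^2-m^2}\;\sigma^+(\nu)}{\nu^2+u^2}.
\end{equation}
Here $\sigma^+$ is the average of the $\pi^\pm p$ total cross sections, and the subthreshold parameters are defined by $\bar D^+(\nu)=d_{00}^++d_{10}^+\nu^2+\dots$. Since $\sigma^+\ge0$,
\begin{equation}
d_{00}^+-d_{10}^+u^2\le\bar D^+(iu)\le d_{00}^+
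\end{equation}
for all real $u$. The integrals of $1$ and $y^2$ with the weight $e^{-L\sqrt{M^2+y^2}}$ are $2MK_1(ML)$ and $2M^2K_2(ML)/L$. Therefore
\begin{equation}
A(L)\le-\Delta(L)\le A(L)+\frac{2Mm\,d_{10}^+}{\pi^2L^2}K_2(ML),
\label{eq:twosided}
\end{equation}
where
\begin{equation}
A(L)=\frac{g^2m}{2\pi^2}\int_0^1dx\,K_0\Big(L\sqrt{M^2-x(1-x)m^2}\Big)
-\frac{2M^2d_{00}^+}{\pi^2mL}K_1(ML).
\end{equation}

The physical values are $g^2/4\pi=13.7$, $d_{00}^+=-1.36\,m^{-1}$ and $d_{10}^+=1.16\,m^{-3}$, each known to about two percent \cite{RS}. Because $d_{00}^+$ is negative, $\Delta(L)<0$ for all $L$. Inserting the large-argument expansions of the Bessel functions into eq.~\eqref{eq:twosided} gives
\begin{equation}
\begin{array}{c|ccc}
L & 2.5\ {\rm fm} & 4\ {\rm fm} & 5.6\ {\rm fm}\\ \hline
-6\Delta/m\ &\ (2.4\text{--}2.5)\times10^{-4}\ &\ 1.3\times10^{-7}\ &\ 5\times10^{-11}
\end{array}
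\label{eq:numbers}
\end{equation}
The relative error of eq.~\eqref{eq:diff} decays at the rate $\lambda-\kappa\approx0.8\,m$, but we have not determined its prefactor. The first entry, at $mL\approx1.8$, should therefore be read only as an order of magnitude for the mass difference.

\emph{The condensate and the ratio $T/L$.} In ref.~\cite{BKP} the lower pion mass is traced to a larger chiral condensate. We can compute this effect for any time extent $T\ge L$ by inserting $m_q\bar qq$ in place of the two external pions. No external energy flows through the graph, and time becomes a fourth winding direction. A temporal winding enters $\epsilon$ with the weight $T/L\ge1$, so the proof of eq.~\eqref{eq:class} excludes it in the same way as a winding in the directions $2$ and $3$.

Only the first term of eq.~\eqref{eq:I} is then present. Its residue is $-8M\sigma_{\pi N}$, where $\sigma_{\pi N}$ is the nucleon sigma term. The part of the light-quark condensate which depends on the boundary conditions is
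\begin{equation}
\delta\langle m_q\bar qq\rangle=-\frac{4M^2\sigma_{\pi N}}{\pi^2L}K_1(ML)\sum_j\cos3\theta_j+O^*(e^{-\lambda L}).
\end{equation}
For one anti-periodic direction this is the known contribution of a dilute nucleon gas \cite{Gerber}. Periodic quarks do increase the magnitude of the condensate, but the leading effect does not depend on $T/L$.

\emph{The quark-meson model in large volumes.} Sections~\ref{sec:setup} and \ref{sec:calc} also apply to the model of ref.~\cite{BKP}, provided that $M_q>m$ and $m_\sigma\ge\sqrt7\,m/2$. The constituent quark, with mass $M_q$ and pion coupling $g_q$, takes the place of the nucleon. The phase $3\theta_j$ becomes $\theta_j$, and the trace gains a factor $N_c$. To all orders in the meson fluctuations, the pole masses obey
\begin{equation}
m_{\rm ap}(L)-m_{\rm p}(L)\simeq\frac{3N_c\,g_q^2}{\pi L}\,e^{-L\sqrt{M_q^2-m^2/4}} .
\label{eq:QM}
\end{equation}

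\emph{The quark-meson model in every volume.} In the RG treatment of the model, the ordering of the masses can be proved for all $L$ and $T$, without a polynomial truncation of the potential. We use the standard version in which chiral symmetry is broken by a linear term $-H\sigma$ with $H>0$. This term does not enter the flow.

Let $r^2=\sigma^2+\vec\pi^2$ and $t=\ln(\Lambda_{UV}/k)$, where $k$ is now the RG scale. For a symmetric potential $U(t,r)$, the flow equation of ref.~\cite{BKP} is
\begin{equation}
\partial_tU=4N_cN_f\,\Phi_\theta(g_q^2r^2)-3\Phi(U'/r)-\Phi(U''),\qquad
\Phi(x)=\frac{k^6}{TL^3}\sum_p\frac1{(k^2+p^2+x)^3}.
\end{equation}
The sum runs over bosonic momenta in $\Phi$ and over the twisted fermionic momenta in $\Phi_\theta$. Flows of this kind are non-linear diffusion equations \cite{Koenigstein}. For $v=U'/r$ we have
\begin{equation}
\partial_tv=8N_cN_f\,g_q^2\,\Phi_\theta'(g_q^2r^2)-3\Phi'(v)\frac{v'}r-\Phi'(v+rv')\Big(v''+\frac{2v'}r\Big).
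\label{eq:vflow}
\end{equation}
We assume that the solutions are regular on each finite interval of $t$. By this we mean that $v$ is smooth and even in $r$, that $v''$ is bounded, and that $k^2+v$ and $k^2+v+rv'$ have positive lower bounds. We also assume that $U-Hr$ has a unique minimum $\sigma_0$. The claim is that, for a fixed initial potential, the curvature mass $m_\pi^2=H/\sigma_0$ is non-decreasing in each $\theta_j\in[0,\pi]$.

The source term in eq.~\eqref{eq:vflow} is determined by
\begin{equation}
\Phi_\theta'(x)=-\frac{k^6}{2TL^3}\int_0^\infty d\tau\,\tau^3e^{-\tau(k^2+x)}\sum_pe^{-\tau p^2}.
\end{equation}
The momentum sum factorizes. With $\zeta=e^{-L^2/4\tau}$, Poisson summation and Jacobi's triple product give for each spatial factor
\begin{equation}
\sum_ne^{-\tau(2\pi n+\theta_j)^2/L^2}
=\frac L{\sqrt{4\pi\tau}}\prod_{l\ge1}(1-\zeta^{2l})\big(1+2\zeta^{2l-1}\cos\theta_j+\zeta^{4l-2}\big).
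\end{equation}
This decreases on $[0,\pi]$, so the source increases with $\theta_j$.

Let $v$ and $\tilde v$ belong to twists with $\theta_j\le\tilde\theta_j$. For $\delta>0$, set $\psi=\delta\,e^{Ct}(1+r^2)^2$ and $W=\tilde v-v+\psi$. Then $W>0$ at $t=0$ and at large $r$. If $W$ had a first zero, we would have there
\begin{equation}
W=W'=0,\qquad W''\ge0,\qquad W'/r\ge0,\qquad\partial_tW\le0,
\end{equation}
where $W'/r$ means $W''$ at $r=0$.

The functions $r\psi'$, $\psi'/r$ and $\psi''$ all lie between $0$ and $6\psi$. On the range of its arguments, $-\Phi'$ is positive, bounded and Lipschitz. The factors $v''$ and $v'/r$ are bounded. Subtracting the two equations \eqref{eq:vflow} at the zero of $W$ therefore gives $\partial_t(\tilde v-v)\ge-C_0\psi$, with $C_0$ independent of $C$ and $\delta$. For $C>C_0$ this implies $\partial_tW>0$, a contradiction. Letting $\delta\to0$, we obtain $\tilde v\ge v$.

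Thus $\tilde U-U$ is non-decreasing for $r\ge0$, which forces $\tilde\sigma_0\le\sigma_0$. This proves the claim at every $k>0$, and hence in the limit $k\to0$ whenever that limit exists. In particular, $m_{\rm p}\le m_{\rm ap}$ for all $L$ and $T$.

\section{Comparison to model and lattice results and conclusions}
\label{sec:concl}

The sign found in ref.~\cite{BKP} agrees with our formula, but the size does not. For $m=100$ MeV, $L=2.5$ fm and $T\to\infty$, that work reports relative mass shifts of $0.0488$ for periodic and $0.1037$ for anti-periodic quarks. Their difference is about two hundred times the leading term \eqref{eq:numbers} for the physical pion mass in the same box. Equation~\eqref{eq:QM} shows the reason. In the model a single constituent quark can wind around the box, and the decay rate is about $290$ MeV. In QCD the lightest object which feels the boundary condition is the nucleon, and the rate is $936$ MeV.

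Neither in QCD nor in the model does the difference signal a change of the low-energy constants. A change by a constant, or by a power of $1/L$, in any coupling which enters the pion mass would contradict eq.~\eqref{eq:diff} or \eqref{eq:QM}.

For two flavors this also follows from the result of Gasser and Leutwyler \cite{GL} that, for anti-periodic quarks, the chiral Lagrangian with external fields is the infinite-volume one. We use the change of variables familiar from twisted boundary conditions \cite{SV}, with $\Omega(x)=\exp[i\pi\tau_3(x_1+x_2+x_3)/L]$. It maps periodic quarks to anti-periodic quarks in a constant isovector field of order $1/L$. In the chiral Lagrangian this field is removed by conjugating the pion field with $\Omega$. The pion field stays periodic, because $\Omega$ changes only by a sign across the box. The two boundary conditions thus have the same chiral expansion.

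The ordering $m_{\rm p}<m_{\rm ap}$ agrees with the lattice observation of ref.~\cite{Aoki}. A pion mass below its infinite-volume value was seen in refs.~\cite{ZeRo,Orth}, and for periodic quarks the term $3\Delta(L)$ has that sign. At large $L$, however, it can exceed the pion term of order $e^{-mL}$ only if $\kappa\le m$. This requires $M\le\sqrt5\,m/2$, which is far from the QCD spectrum. We cannot decide whether the boundary conditions cause the observed drop in small boxes, since the data of ref.~\cite{ZeRo} are quenched and our error estimate for QCD is asymptotic.

In conclusion, eqs.~\eqref{eq:main} and \eqref{eq:Delta} give the influence of the quark boundary conditions on the pion mass in terms of measurable pion-nucleon quantities, with a controlled error exponent. Periodic quarks lower the pion mass relative to anti-periodic ones. At the physical pion mass and $mL\ge4$, the leading term of this effect is below one part in $10^{10}$.

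\end{document}
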